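\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{On spectral universality for symmetric matrices whose entries are functions of Gaussian or algebraic random fields}}

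\bigskip\bigskip\textbf{Abstract}
\end{center}

Banna, Merlev\`ede and Peligrad proved that a symmetric matrix whose entries are square integrable functions of an i.i.d.\ field has asymptotically the same eigenvalue distribution as the Gaussian matrix with the same covariances. We obtain this conclusion for two larger classes of underlying fields, both containing fields of zero entropy. For a stationary Gaussian field, it is enough that the dimensions of the two marginals of the spectral measure add up to more than one, and this threshold is sharp. For the Haar measure on a shift-invariant compact abelian group, it is enough that the horizontal and the vertical shift be ergodic, and this is necessary once an independent i.i.d.\ field is adjoined. For general stationary fields, we show that the conclusion can fail even when both shifts are Bernoulli.

\section{Introduction}

A symmetric random matrix can be built from any stationary field on $\Z^2$, and one would like to know when its spectral distribution is determined by the covariances alone. Banna, Merlev\`ede and Peligrad \cite{BMP} showed that this is the case for every centered square integrable function of an i.i.d.\ field. The limit was then expressed through the spectral density by Peligrad and Peligrad \cite{PP}. Martingale differences were treated in \cite{MPP}, and independent regular rows in \cite{MP}. When the dependence decays at a prescribed rate, much finer results are available; see Erd\H{o}s \textit{et al} \cite{EKS} and Banna \textit{et al} \cite{BDM}. Other works concern particular matrices built from few random variables: Toeplitz and Hankel matrices \cite{BDJ}, their entrywise products \cite{BoM}, other patterns \cite{SSB,BT}, and matrices generated by the skew-shift \cite{ALY}.

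In this paper we keep the conclusion of \cite[Theorem 1]{BMP} and the arbitrary square integrable function, and we remove the independence of the underlying variables. They may form a Gaussian field with a singular spectral measure, or an algebraic field such as $(2^k3^\ell x \bmod 1)$ or Ledrappier's field. These examples have zero entropy \cite{dlR,Sch}, so none of their nonconstant functions is a function of an i.i.d.\ field.

Our proofs use moments and one observation. If an edge of a closed path interacts with two other edges, the path can be opened so that one of them comes before it and the other after it, and this saves a factor $\sqrt n$. In the Gaussian case we exploit this by writing each diagram as a product of operators, a device of Buchholz \cite{Bu}. The norms that appear are those of the Khintchine inequalities for matrix chaos \cite{HP,BLNH}, and they play the role of the contractions of Nualart and Peccati \cite{NP}. In the algebraic case we must locate the vanishing sums of characters. Unit equations were used for this purpose by Schmidt and Ward \cite{SW} and, for central limit theorems, by Cohen and Conze \cite{CC}. To reach actions that are not mixing and groups that are not connected, we also use arguments modeled on those of Lenstra \cite{Le} and Derksen \cite{De}.

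The results are stated in Section \ref{main} and illustrated in Section \ref{ex}. Section \ref{proofs} contains the proofs, beginning with a universality theorem for matrices with entries in a Wiener chaos. Auxiliary lemmas are collected in Section \ref{tech}, and the arithmetic is done in the Appendix.

We use the following notation. For a symmetric matrix $A$ of order $n$, we set $\tr A=n^{-1}\mathrm{Tr}A$ and $S_A(z)=\tr(A-z)^{-1}$, where $z\in\mathbb C^+$. We write $\T=\R/\Z$. The letter $C$ denotes constants that do not depend on $n$.

\section{Main results}\label{main}

\subsection{Symmetric matrices}

Let $\xi=(\xi_e)_{e\in\Z^2}$ be a stationary random field. Let $(T^e\xi)_{e'}=\xi_{e+e'}$, and put $T_1=T^{(1,0)}$, $T_2=T^{(0,1)}$. For a real measurable function $g$, define
\begin{equation}\label{defX}
X_e=g(T^e\xi),\qquad\text{where }\ \E g(\xi)=0,\quad \E g(\xi)^2<\infty .
\end{equation}
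With $e(i,j)=(\max(i,j),\min(i,j))$, the associated symmetric matrix is
\[
\X_n=n^{-1/2}\big(X_{e(i,j)}\big)_{1\le i,j\le n}.
\]
Let $(G_e)$ be a centered Gaussian field with the same covariances as $(X_e)$, and let $\G_n$ be built from it in the same way. We call $\xi$ \emph{universal} if, for every $g$ as in \eqref{defX} and every $z\in\mathbb C^+$,
\begin{equation}\label{univ}
\lim_{n\to\infty}\big|S_{\X_n}(z)-\E S_{\G_n}(z)\big|=0\quad\text{almost surely.}
\end{equation}
Theorem 1 of \cite{BMP} says that i.i.d.\ fields are universal.

Suppose first that $\xi$ is a centered stationary Gaussian field with values in some $\R^r$. Let $\sigma$ be the sum of the spectral measures of its coordinates, so that
\[
c_{k,\ell}:=\E\langle\xi_{0,0},\xi_{k,\ell}\rangle=\int_{\T^2}\mathrm e^{2\pi\ii(kx+\ell y)}\,d\sigma(x,y).
\]
Let $\mu_1$ and $\mu_2$ be the marginals of $\sigma$. Given positive sequences $(a_n)$ and $(b_n)$, consider the condition
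\begin{equation}\label{cond}
\sup_n\frac{\mu_1([x-\frac1n,x+\frac1n])}{a_n}<\infty\quad\mu_1\text{-a.e.},\qquad
\sup_n\frac{\mu_2([y-\frac1n,y+\frac1n])}{b_n}<\infty\quad\mu_2\text{-a.e.}
\end{equation}

\begin{theorem}\label{thG}
(i) If a centered stationary Gaussian field satisfies \eqref{cond} with $na_nb_n\to0$, then it is universal.

(ii) For every $d\in[0,1]$ there is a centered stationary Gaussian field which satisfies \eqref{cond} with $a_n=n^{-d}$ and $b_n=n^{d-1}$, so that $na_nb_n=1$, and which is not universal.
\end{theorem}

Every real i.i.d.\ field is a function of an i.i.d.\ Gaussian one, for which $a_n=b_n=1/n$. Thus part (i) contains \cite[Theorem 1]{BMP}. Its hypothesis involves only the law of one row and the law of one column of $\xi$.

\begin{remark}\label{rem}
Each of the following implies the hypothesis of (i).

(a) One of $\mu_1,\mu_2$ is absolutely continuous and the other has no atoms.

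(b) $\dim\mu_1+\dim\mu_2>1$, where $\dim\mu$ is the lower Hausdorff dimension, that is, the $\mu$-essential infimum of $\liminf_{t\to0}\log\mu([x-t,x+t])/\log t$.

(c) $\big(\sum_{|k|\le n}|c_{k,0}|\big)\big(\sum_{|\ell|\le n}|c_{0,\ell}|\big)=o(n)$.

\noindent For (a), use Lebesgue's differentiation theorem and the uniform continuity of a continuous distribution function. For (b), take powers of $n$. For (c), bound the indicator of an arc by a multiple of the Fej\'er kernel.
\end{remark}

We next call $\xi$ \emph{algebraic} if its law is the Haar measure of a closed shift-invariant subgroup of $\mathbb K^{\Z^2}$, where $\mathbb K$ is a compact metrizable abelian group. Every pair of commuting automorphisms of such a group $\mathbb K$ defines an algebraic field. Let $\zeta$ be a field of i.i.d.\ uniform signs, independent of $\xi$.

\begin{theorem}\label{thA}
Let $\xi$ be an algebraic field. If $T_1$ and $T_2$ are both ergodic, then $\xi$ is universal. Moreover, the field $(\xi,\zeta)$ is universal if and only if $T_1$ and $T_2$ are both ergodic for $\xi$.
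\end{theorem}

The full group $\T^{\Z^2}$ gives \cite[Theorem 1]{BMP} again. No mixing of the $\Z^2$-action is assumed. Both theorems transfer limit laws from the Gaussian matrix, by the continuity theorem for Stieltjes transforms \cite[Theorem B.9]{BS}.

\begin{corollary}\label{cor}
Let $\xi$ be a Gaussian field as in Theorem \ref{thG}(i), or an algebraic field with $T_1$ and $T_2$ ergodic. If the expected spectral distribution of $\G_n$ converges weakly, then the spectral distribution of $\X_n$ converges almost surely to the same limit. In particular, if the $X_e$ are uncorrelated with variance one, the limit is the semicircle law.
\end{corollary}

Equations for the limit in correlated cases can be found in \cite[Theorem 3]{BMP} and \cite{PP}.

A Bernoulli automorphism is ergodic and has Lebesgue spectrum. Hence a Gaussian or algebraic field is universal as soon as $T_1$ and $T_2$ are each Bernoulli. One may hope that this holds for every stationary field. It does not.

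\begin{theorem}\label{thC}
There is a stationary $\{0,1\}$-valued field $\xi$ for which $T_1$ and $T_2$ are each isomorphic to a Bernoulli shift, and for which \eqref{univ} fails with $X_e=\xi_e-\E\xi_e$.
\end{theorem}

We do not characterize all universal fields. In the Gaussian class, Theorem \ref{thG} is sharp in the sense of part (ii), but we do not claim that its hypothesis is necessary for each individual field.

\subsection{Gram matrices}

Let $\mathcal X=(X_{k,\ell})_{1\le k\le N_1,\,1\le\ell\le N_2}$ and $\mathbb B=N_2^{-1}\mathcal X\mathcal X^T$. Let $\mathbb H$ be the corresponding matrix for $(G_e)$. The next result extends the Gram matrix version of universality in \cite{BMP}.

\begin{theorem}\label{thGram}
Let $\xi$ be as in Corollary \ref{cor}, and let $(X_e)$ be given by \eqref{defX}. If $N_1,N_2\to\infty$ and $N_1/N_2\to c\in(0,\infty)$, then $S_{\mathbb B}(z)-\E S_{\mathbb H}(z)\to0$ almost surely for every $z\in\mathbb C^+$.
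\end{theorem}

\section{Examples}\label{ex}

\subsection{Functions of singular Gaussian fields}

Let $\xi$ be the random plane wave restricted to the lattice, with $c_{k,\ell}=J_0(t\sqrt{k^2+\ell^2})$ for some $t>0$. Its spectral measure is carried by the image of a circle, and both marginals are absolutely continuous. So \eqref{univ} holds for the sign pattern $X_e=\operatorname{sign}\xi_e$, and for any other centered square integrable functional.

Next let $\xi_{k,\ell}=(\alpha_{k-\ell},\alpha'_{k+\ell})$, where $\alpha,\alpha'$ are independent i.i.d.\ Gaussian sequences. Both marginals are multiples of Lebesgue measure. This case contains Toeplitz and Hankel matrices \cite{BDJ} and their entrywise products \cite{BoM}, and it allows $g$ to depend on the whole of both sequences.

Finally, Remark \ref{rem}(a) applies when the rows of $\xi$ are independent copies of any centered ergodic Gaussian sequence. The rows of $(X_e)$ then need not be regular in the sense of \cite{MP}.

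\subsection{Algebraic fields}

Let $a,b\ge2$ be integers. The relations $\xi_{k+1,\ell}=a\xi_{k,\ell}$ and $\xi_{k,\ell+1}=b\xi_{k,\ell}$ define a subgroup of $\T^{\Z^2}$. Its dual is $\Z[1/ab]$, on which the shifts act as multiplication by $a$ and by $b$. Both shifts are therefore ergodic.

\begin{corollary}
Let $g\in\mathbb L^2(\T)$ be real with mean zero, and let $X_{k,\ell}=g(a^kb^\ell x)$. Then \eqref{univ} holds for Lebesgue almost every $x$. In particular, the entries $\sqrt2\cos(2\pi\,2^k3^\ell x)$ give the semicircle law for almost every $x$.
\end{corollary}

Ledrappier's field is defined by $\xi_{k,\ell+1}=\xi_{k,\ell}+\xi_{k+1,\ell}$ in $\Z/2\Z$. It is mixing and pairwise independent, but not mixing of all orders \cite{Sch}.

\begin{corollary}
Let $(\varepsilon_k)$ be i.i.d.\ uniform signs, and let $X_{k,\ell}=\prod_{j=0}^{\ell}\varepsilon_{k+j}^{\binom\ell j}$. Then the spectral distribution of $\X_n$, a function of $2n$ signs, converges almost surely to the semicircle law.
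\end{corollary}

\section{Proofs of the main results}\label{proofs}

\subsection{A universality result for matrices with entries in a Wiener chaos}

No stationarity is needed in this subsection. Let $\HH$ be a real separable Gaussian Hilbert space, and let $I_q$ be the multiple Wiener integral, so that $\E I_q(w)^2=q!\,\|w\|^2$ for symmetric $w\in\HH^{\otimes q}$. For an array $w=(w(i,j))_{i,j\le n}$ in $\HH^{\otimes q}$ and $0\le a\le q$, put
\[
\|w\|_{(a)}=\sup\Big|\sum_{i,j}\langle w(i,j),\varphi_i\otimes\psi_j\rangle\Big| .
\]
The supremum is over $\varphi_i\in\HH^{\otimes a}$ and $\psi_j\in\HH^{\otimes(q-a)}$ with $\sum\|\varphi_i\|^2\le1$ and $\sum\|\psi_j\|^2\le1$, where $\HH^{\otimes0}=\R$.

\begin{theorem}\label{chaos}
Fix $q_0$. For each $n$, let $\Y_n$ be the matrix with entries $\sum_{q=1}^{q_0}I_q(w_q(i,j))$, where $w_q(i,j)=w_q(j,i)$ are symmetric tensors depending on $n$. Let $\W_n$ be the centered Gaussian matrix with the same covariances. Assume that $\sup_n\E\tr\Y_n^2<\infty$ and that $\|w_q\|_{(a)}\to0$ whenever $0<a<q$. Then $\E S_{\Y_n}(z)-\E S_{\W_n}(z)\to0$ for every $z\in\mathbb C^+$.
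\end{theorem}

\noindent\textbf{Proof.} \textit{Step 1: Compression.} Let $\Pi$ be the spectral projection of the deterministic matrix $\E\Y_n^2$ on $[0,K]$. Its corank is at most $Cn/K$. By the rank inequality in \eqref{basic}, replacing $\Y_n$ and $\W_n$ by $\Pi\Y_n\Pi$ and $\Pi\W_n\Pi$ changes the Stieltjes transforms by $O(1/K)$. The new matrices still have equal covariances, and the norms $\|w_q\|_{(a)}$ have not increased. As $K$ is arbitrary, we may assume that $\|\E\Y_n^2\|\le K$. By the orthogonality of different chaoses,
\begin{equation}\label{pure}
\|w_q\|_{(q)}^2=\|w_q\|_{(0)}^2=\sup_{|x|=1}\sum_j\Big\|\sum_ix_iw_q(i,j)\Big\|^2\le\sup_{|x|=1}\E|\Y_nx|^2\le K .
\end{equation}

\textit{Step 2: Diagrams.} Expand $\E\tr\Y_n^p$ by the diagram formula \cite[Theorems 3.12 and 7.33]{Ja}. A diagram has vertices $1,\dots,p$, and vertex $s$ has $q_s$ legs, where $1\le q_s\le q_0$. The legs are paired into links, each of which joins two different vertices. The value of the diagram is obtained by contracting the tensors $w_{q_s}(i_s,i_{s+1})$ along the links, with $i_{p+1}=i_1$, summing over $i_1,\dots,i_p$, and dividing by $n$.

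Let $\HH_s$ be the tensor product of one copy of $\HH$ for each link between $\{1,\dots,s\}$ and $\{s+1,\dots,p\}$. Thus $\HH_0=\HH_p=\R$. Let $a(s)$ be the number of links from $s$ to earlier vertices. View $w_{q_s}(i,j)$ as an operator from the factors indexed by the links of $s$ to later vertices, into the factors indexed by its links to earlier vertices. Tensor it with the identity on the links that pass over $s$. These operators are the $(i,j)$ blocks of an operator
\[
L_s:\R^n\otimes\HH_s\to\R^n\otimes\HH_{s-1},\qquad \|L_s\|=\|w_{q_s}\|_{(a(s))}.
\]
The value of the diagram is $\tr(L_1\cdots L_p)$, so its modulus is at most
\begin{equation}\label{diagram}
\prod_{s=1}^p\|w_{q_s}\|_{(a(s))}.
\end{equation}

\textit{Step 3: Conclusion.} Suppose that some vertex $t$ has two distinct neighbors. The value is unchanged by a cyclic relabeling of the vertices, so we may assume that one neighbor precedes $t$ and the other follows it. Then $0<a(t)<q_t$, and \eqref{diagram} tends to zero by \eqref{pure} and the hypothesis. In the remaining diagrams the vertices are matched in pairs. By Wick's formula, their values add up to $\E\tr\W_n^p$. Hence $\E\tr\Y_n^p-\E\tr\W_n^p\to0$.

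Applied with $q_0=1$, the bounds \eqref{pure} and \eqref{diagram} give Buchholz's inequality for any centered symmetric Gaussian matrix:
\begin{equation}\label{buch}
\E\tr\W_n^{2p}\le(2p-1)!!\,\|\E\W_n^2\|^p .
\end{equation}
Lemma \ref{mom} completes the proof.\fin

\subsection{Proof of Theorem \ref{thG}}

Write $U^eh=h\circ T^e$, and let $U^e$ act diagonally on tensors. Let $\beta_1(h)$ and $\beta_2(h)$ be the operator norms of the Gram matrices of $(U^{(i,0)}h)_{1\le i\le n}$ and $(U^{(0,j)}h)_{1\le j\le n}$. They depend on $n$, and their square roots are seminorms in $h$. For every $\varphi$,
\begin{equation}\label{bessel}
\sum_{i=1}^n\langle\varphi,U^{(i,j)}h\rangle^2\le\beta_1(h)\|\varphi\|^2,\qquad
\sum_{j=1}^n\langle\varphi,U^{(i,j)}h\rangle^2\le\beta_2(h)\|\varphi\|^2 .
\end{equation}
Schur's inequality for entrywise products gives $\beta_s(h\otimes h')\le\beta_s(h)\|h'\|^2$ for $s=1,2$.

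\medskip\noindent\textbf{Proof of (i).} \textit{Step 1: A dense class.} Let $\HH$ be the Gaussian space spanned by the coordinates of $\xi$. Let $\mathfrak D$ be the shift-invariant linear subspace of those $h\in\HH$ for which
\[
\beta_1(h)=O(na_n),\qquad\beta_2(h)=O(nb_n).
\]
We claim that $\mathfrak D$ is dense. Let $A_K$ and $B_K$ be the symmetric sets on which the two suprema in \eqref{cond} are at most $K$. Let $h_K$ be the spectral projection on $A_K\times B_K$ of a coordinate $h$ of $\xi_{0,0}$. Then $h_K\to h$ as $K\to\infty$. The first marginal $\nu$ of the spectral measure of $h_K$ gives mass at most $Ka_n$ to every arc $I$ of length $1/n$. For a trigonometric polynomial $P$ of degree at most $n$,
\[
\sup_I|P|^2\le n\int_I|P|^2+2\int_I|PP'|\qquad\text{and}\qquad\|P'\|_2\le2\pi n\|P\|_2 .
\]
Summing over $n$ arcs gives $\int|P|^2d\nu\le CKna_n\|P\|_2^2$, that is, $\beta_1(h_K)\le CKna_n$. The same argument applies to $\beta_2$, and the claim follows.

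Since $\min(a_n,b_n)\to0$, the measure $\sigma$ has no atoms, so the Gaussian field $\xi$ is ergodic. By Lemma \ref{red}, it suffices to prove \eqref{univ} along $n=k^5$ when $g=P(h_1,\dots,h_m)$ is a centered polynomial in elements of $\mathfrak D$.

\textit{Step 2: Expectations.} We have $g=\sum_{q=1}^{q_0}I_q(v_q)$, where each symmetric tensor $v_q$ is a finite linear combination of tensor products of elements of $\mathfrak D$. Thus $\X_n$ has the form of Theorem \ref{chaos}, with $w_q(i,j)=n^{-1/2}U^{e(i,j)}v_q$. Let $0<a<q$, and write one of these tensor products as $h\otimes h'$ with $h\in\HH^{\otimes a}$. By the Cauchy--Schwarz inequality and \eqref{bessel},
\[
\frac1{\sqrt n}\Big|\sum_{i\ge j}\langle\varphi_i,U^{(i,j)}h\rangle\langle\psi_j,U^{(i,j)}h'\rangle\Big|
\le\Big(\frac{\beta_2(h)\beta_1(h')}n\Big)^{1/2}\le C(na_nb_n)^{1/2}
\]
for all $(\varphi_i)$, $(\psi_j)$ as in the definition of $\|\cdot\|_{(a)}$. The sum over $i<j$ is bounded in the same way, with $\beta_1$ and $\beta_2$ exchanged. Hence $\|w_q\|_{(a)}\to0$, and Theorem \ref{chaos} gives $\E S_{\X_n}(z)-\E S_{\G_n}(z)\to0$.

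\textit{Step 3: Concentration.} The variable $S_{\X_n}(z)$ is a smooth function of the Gaussian vector $(U^eh_s)$, where $e\in[1,n]^2$ and $s\le m$. Summing \eqref{bessel} over rows or over columns, we see that the covariance matrix of this vector has norm at most $Cn^2\min(a_n,b_n)\le Cn^{3/2}$. By \eqref{basic}, $\sum_e|\partial S_{\X_n}/\partial X_e|^2\le Cn^{-2}$. The Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}S_{\X_n}(z)\le Cn^{-1/2}\,\E\max_{e\in[1,n]^2}|\nabla P(U^eh_1,\dots,U^eh_m)|^2\le Cn^{-1/4},
\]
because the variables in the maximum are identically distributed and have all moments. This bound is summable along $n=k^5$, and the Borel--Cantelli lemma applies.\fin

\noindent\textbf{Proof of (ii).} Put $d_1=d$ and $d_2=1-d$. For $s=1,2$, take a symmetric probability measure $\rho_s$ on $[-\frac14,\frac14]$ such that $\rho_s(I)\le C|I|^{d_s}$ for all intervals $I$, and whose support can be covered by $Ct^{-d_s}$ intervals of length $t$ for every $t\le1$. A Dirac mass, a self-similar Cantor measure or a uniform law will do. Let $\rho_s^\varepsilon$ be the image of $\rho_s$ under $x\mapsto\varepsilon x$, where $0<\varepsilon<1$.

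Let $A$ and $B$ be independent Gaussian fields with spectral measures $\rho_1^\varepsilon\otimes\mathrm{Leb}$ and $\mathrm{Leb}\otimes\rho_2^\varepsilon$. Then $\xi=(A,B)$ satisfies \eqref{cond} with the stated sequences. The columns of $A$ are independent, and so are the rows of $B$. Hence the variables $X_e=A_eB_e$ are uncorrelated with variance one, and $\E S_{\G_n}(\ii)\to\ii(\sqrt5-1)/2$ by Wigner's theorem.

In the spectral representation of each column of $A$, round every frequency towards zero to a multiple of $\delta/n$. This gives a real $n\times n$ matrix $A'$ of rank at most $C(1+\varepsilon n/\delta)^{d_1}$, with $\|A'_e\|_2=1$ and $\|A_e-A'_e\|_2\le2\pi\delta$. Define $B'$ from the rows of $B$ in the same way. The matrix $(A'_eB'_e)$ has rank at most $C(1+\varepsilon n/\delta)$, and $\|X_e-A'_eB'_e\|_2\le4\pi\delta$. By Lemma \ref{low},
\[
\limsup_n\E|S_{\X_n}(\ii)-\ii|\le C\big(K\varepsilon/\delta+\delta+K^{-1/2}\big),
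\]
where $C$ does not depend on $K$, $\delta$ or $\varepsilon$. Choose $K$ and $\delta$, and then $\varepsilon$, so that the right side is less than $1/10$. Then \eqref{univ} fails.\fin

\subsection{Proof of Theorem \ref{thA}}

Let $M$ be the dual of the group that carries $\xi$, and write $\chi_m$ for the character $m\in M$. The formula $\chi_m\circ T^e=\chi_{u^em}$, where $u^e=u_1^{e_1}u_2^{e_2}$, makes $M$ a module over $R=\Z[u_1^{\pm1},u_2^{\pm1}]$. The shift $T_s$ is ergodic if and only if $u_s^k-1$ is injective on $M$ for all $k\ge1$; see \cite{Sch}. Assume that this holds for $s=1,2$. The following result is proved in the Appendix.

\begin{proposition}\label{split}
Let $F\subset M$ be finite and $q\ge1$. There are a finite set $\mathcal L$ of integer linear forms on $\Z^2$, each with two nonzero coefficients, and symmetric sets $D_n\subset\Z$ with $|D_n|\le C(\log 2n)^C$, with the following property. Call $e$ and $e'$ \emph{linked} if $\lambda(e-e')\in D_n$ for some $\lambda\in\mathcal L$. If a sum $\sum_tu^{e_t}m_t$ of at most $q$ terms, with $e_t\in[1,n]^2$ and $m_t\in F$, is zero, then so is its subsum over each connected component of the graph of links.
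\end{proposition}

By Lemma \ref{red}, we may assume that $g$ is a real trigonometric polynomial without constant term. Fix $p$, and apply the proposition with $q=2p$ to the set $F$ of its frequencies. Since $\E\chi_m=\mathbf 1_{m=0}$, the expectation of a product of at most $2p$ entries factorizes over the components of the graph of links. In particular, entries that are not linked are uncorrelated, so the same factorization holds for $(G_e)$. Since the forms in $\mathcal L$ have nonzero coefficients, a given entry is linked to at most $\Delta=2|\mathcal L||D_n|=n^{o(1)}$ entries in any one row of $\X_n$. We may assume that $\Delta\ge1$.

\medskip\textit{Step 1: Counting paths.} Consider $c$ closed paths of length $p$ in $\{1,\dots,n\}$, where $c\in\{1,2\}$. Their $cp$ edges correspond to entries, and are the vertices of a graph of links. Fix such a graph with no isolated vertex, in which some edge $t$ has two distinct neighbors $s,s'$. We claim that it arises from at most
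\begin{equation}\label{count}
n^{c+(cp-1)/2}\Delta^{cp}
\end{equation}
systems of paths.

List the edges so that each path is read in cyclic order and $t$ lies between $s$ and $s'$. If all three are on one path, a rotation achieves this. If only $s$ is on the path of $t$, start this path at $s$ and list the other path afterwards. If neither is, insert the path of $t$ between $s$ and $s'$.

Choose the $c$ starting points, and then the endpoints of the edges in the order of the list. There are at most $\Delta$ choices for an edge linked to an earlier one, and at most $n$ otherwise. The count is therefore at most $n^{c+f}\Delta^{cp}$, where $f$ is the number of edges without an earlier neighbor. Reading the list backwards gives the same bound with the number $f'$ of edges without a later neighbor. No edge is counted in both $f$ and $f'$, and $t$ is counted in neither. So $f+f'\le cp-1$, which proves \eqref{count}.

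\medskip\textit{Step 2: Moments.} Expand $\E\tr\X_n^p-\E\tr\G_n^p$ over closed paths. A path contributes nothing if its graph has an isolated vertex, or if all components have size two. Every other path contributes $O(n^{-1-p/2})$. By \eqref{count}, the difference is $O(n^{-1/3})$.

In the expansion of $\operatorname{Var}(\tr\X_n^p)$, a pair of paths contributes nothing unless its graph has no isolated vertex and some link joins the two paths. If an edge has two neighbors, we use \eqref{count}. Otherwise the graph is a perfect matching. We then list the first path so that its last edge is linked to the second path, and list the second path afterwards. There are $p$ edges without an earlier neighbor, but one of them closes the first path and leaves no choice. This gives at most $n^{p+1}\Delta^{2p}$ pairs. Each pair contributes $O(n^{-2-p})$, so $\operatorname{Var}(\tr\X_n^p)=O(n^{-1/3})$.

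Consequently, almost surely, $\tr\X_n^p-\E\tr\G_n^p\to0$ along $n=k^5$ for all $p$. For $m,m'\in F$, the equation $u_s^km=m'$ has at most one solution $k\in\Z$. Thus only finitely many covariances along the axes are nonzero, and $\beta_1(g)$ and $\beta_2(g)$ are bounded. Splitting each row of $\G_n$ at the diagonal gives
\begin{equation}\label{G2}
\|\E\G_n^2\|\le2\big(\beta_1(g)+\beta_2(g)\big).
\end{equation}
Now \eqref{buch}, Lemma \ref{mom} and Lemma \ref{red} show that $\xi$ is universal. The field $(\xi,\zeta)$ is again algebraic with ergodic shifts, so it is universal too.

\medskip\textit{Step 3: The converse.} Suppose that $T_2$ has an invariant event $A$ of probability $\alpha\in(0,1)$; the case of $T_1$ is symmetric. Put $\eta_k=\mathbf 1_A(T_1^k\xi)$ and $X_{k,\ell}=\eta_k\zeta_{k,\ell}$. This is a field of the form \eqref{defX} over $(\xi,\zeta)$. It is uncorrelated, so the Gaussian limit is a semicircle law with fourth moment $2\alpha^2$. Conditioning on $\eta$, we get
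\[
\E\tr\X_n^4=\frac2n\sum_{i=1}^n\E V_i^2+O(1/n),\qquad V_i=\frac1n\Big(i\eta_i+\sum_{j=i+1}^n\eta_j\Big).
\]
Here $\E V_i=\alpha$ and $\|V_i-\alpha\|_2\ge(2i/n-1)\sqrt{\alpha(1-\alpha)}$. Hence $\liminf\E\tr\X_n^4>2\alpha^2$. Also $\E\tr\X_n^6$ is at most its value for $\eta\equiv1$, which is bounded. So the expected spectral distribution cannot converge to that semicircle law, and \eqref{univ} fails.\fin

\subsection{Proof of Theorem \ref{thC}}

The \emph{$h$-strips} of a field are the two stationary sequences $j\mapsto(\xi_{i,j})_{1\le i\le h}$ and $i\mapsto(\xi_{i,j})_{1\le j\le h}$. The $\bar d$-distance between two stationary sequences is the smallest probability that they differ at time zero under a stationary coupling. We use three theorems of Ornstein \cite{Or}: the Bernoulli property passes to factors, to $\bar d$-limits over a finite alphabet, and to increasing unions of factors.

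\medskip\textit{Step 1.} Let $\eta$ be a $\{0,1\}$-valued function of an i.i.d.\ field, and let $h\ge1$ and $\varepsilon>0$. We construct another such field $\eta'$ and an integer $n>h$ with two properties. The $h$-strips of $\eta'$ are within $\varepsilon$ of those of $\eta$ in $\bar d$, and the matrix $\X_n$ built from $\eta'$ satisfies
\begin{equation}\label{bad}
\E|S_{\X_n}(\ii)-\ii|<\varepsilon .
\end{equation}

Write $\eta_e=\phi(T^eZ)$ with $Z$ i.i.d.\ standard Gaussian. Choose $\phi'$, the indicator of a finite union of boxes in finitely many coordinates, with $\mathbb P(\phi(Z)\ne\phi'(Z))<\varepsilon/(2h)$. Let $\alpha_e,\alpha'_e$ be independent standard Gaussian vectors in $\R^r$, and set
\[
A_{i,j}=\frac1{\sqrt L}\sum_{s=1}^L\alpha_{i,j+s},\quad
B_{i,j}=\frac1{\sqrt L}\sum_{s=1}^L\alpha'_{i+s,j},\quad
Z'_e=\frac{\langle A_e,B_e\rangle}{\sqrt r},\quad \eta'_e=\phi'(T^eZ').
\]
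Restrict $Z'$ to the finitely many rows needed to compute rows $1,\dots,h$ of $\eta'$. Given $\alpha$, its columns are independent Gaussian vectors with covariance matrices
\[
\Sigma_j(i,i')=r^{-1}\langle A_{i,j},A_{i',j}\rangle\,(1-|i-i'|/L)_+ .
\]
These tend to the identity in probability as $r\to\infty$, uniformly in $L$. Applying $\Sigma_j^{1/2}$ to the corresponding part of column $j$ of $Z$, with $Z$ independent of $\alpha$, gives a stationary coupling with $Z$. Since $\phi'$ is almost everywhere continuous, the horizontal $h$-strips of $\eta$ and $\eta'$ are within $\varepsilon$ for large $r$ and all $L$. The same holds for the vertical strips. Fix such an $r$.

As $L\to\infty$, the finite-dimensional laws of $Z'$ converge to those of $r^{-1/2}\langle A_i,B_j\rangle$, with independent standard Gaussian vectors $A_i,B_j$. These variables have no atoms, so the finite-dimensional laws of $\eta'$ converge as well. The limit field has the form $\Phi(\mathbf A_i,\mathbf B_j)$, where $\mathbf A_i$ and $\mathbf B_j$ are windows of fixed length around $A_i$ and $B_j$. The function $\Phi$ is an $\mathbb L^2$-limit of finite sums of products $\Phi_1(\mathbf A)\Phi_2(\mathbf B)$, and these give matrices of bounded rank. By Lemma \ref{low}, the limit field satisfies \eqref{bad} for some $n>h$. Hence so does $\eta'$ for large $L$.

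\medskip\textit{Step 2.} Start from i.i.d.\ fair bits, with $h_1=1$ and $\varepsilon_1=1/8$, and iterate. If stage $k$ produces the integer $n_k$, take $h_{k+1}=n_k$ and $\varepsilon_{k+1}=\varepsilon_k/(2n_k)$. All strips converge in $\bar d$, to the strips of a stationary field $\xi$. By Ornstein's theorems, $T_1$ and $T_2$ are Bernoulli for $\xi$. Moreover $\E\xi_{0,0}\in[\frac14,\frac34]$, so $g=\xi_{0,0}-\E\xi_{0,0}$ is not zero. After stage $k$, the law on $[1,n_k]^2$ changes by at most $\varepsilon_k$ in total variation. Centering is a perturbation of rank one. Therefore $\E S_{\X_{n_k}}(\ii)\to\ii$ for $X_e=\xi_e-\E\xi_e$.

On the other hand, $T_1$ and $T_2$ have Lebesgue spectrum, so the spectral measure of $g$ has absolutely continuous marginals. Projecting on the product of the sets where their densities are at most $K$, we approximate $g$ in $\mathbb L^2$ by functions with bounded $\beta_1$ and $\beta_2$. By \eqref{G2} and \eqref{buch}, the corresponding Gaussian matrices have bounded fourth moments. Couple them with $\G_n$ as in the proof of Lemma \ref{red}. The Hoffman--Wielandt inequality then shows that $x^2$ is uniformly integrable under the expected spectral distributions of $\G_n$. So every limit point of these has second moment $\|g\|_2^2>0$, and $\limsup\operatorname{Im}\E S_{\G_n}(\ii)<1$. Thus \eqref{univ} fails.\fin

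\subsection{Proof of Theorem \ref{thGram}}

Let $n=N_1+N_2$ and
\[
\Y=\frac1{\sqrt{N_2}}\begin{pmatrix}0&\mathcal X^T\\ \mathcal X&0\end{pmatrix},\qquad\text{so that}\qquad
S_{\mathbb B}(z)=\frac n{2N_1\sqrt z}\,S_{\Y}(\sqrt z)+\frac{N_2-N_1}{2N_1z}.
\]
It suffices to compare $\Y$ with its Gaussian counterpart. The proof of Lemma \ref{red} reduces this to a dense set of functions $g$ and to the sizes $(N_1,N_2)=(\lceil ck^5\rceil,k^5)$. The lower triangle of $\sqrt{N_2}\,\Y$ is filled with a translate of $(X_e)$, some entries being replaced by zeros, and $n/N_2$ is bounded. The zeros only remove terms from the sums bounded in Steps 2 and 3 of the proof of Theorem \ref{thG}(i), and from the paths counted in the proof of Theorem \ref{thA}. They do not affect \eqref{G2}. Both proofs therefore apply to $\Y$.\fin

\section{Technical results}\label{tech}

For symmetric matrices $A,B$ of order $n$ and $v=\operatorname{Im}z$, the Hoffman--Wielandt and rank inequalities \cite[Appendix A]{BS} give
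\begin{equation}\label{basic}
|S_A(z)-S_B(z)|\le\frac{(\tr(A-B)^2)^{1/2}}{v^2},\qquad
|S_A(z)-S_B(z)|\le\frac{\pi\operatorname{rank}(A-B)}{nv}.
\end{equation}
The use of the ergodic theorem in the next lemma follows \cite{BMP}.

\begin{lemma}\label{red}
Let $\xi$ be ergodic. If \eqref{univ} holds along $n=k^5$ for a dense set of centered functions in $\mathbb L^2$, then $\xi$ is universal.
\end{lemma}

\noindent\textbf{Proof.} For $n\le n'\le2n$, the matrix $\sqrt{n/n'}\,\X_n$ is a principal submatrix of $\X_{n'}$. The derivative of $(sx-z)^{-1}$ in $s\in[\frac12,1]$ is bounded uniformly in $x\in\R$. Interlacing therefore gives $|S_{\X_n}(z)-S_{\X_{n'}}(z)|\le C(n'-n)/n$, and likewise for $\G_n$. So \eqref{univ} holds along all $n$ on the dense set.

Let $g,g'$ be centered, with matrices $\X_n,\X'_n$. By \eqref{basic} and the ergodic theorem on squares,
\[
\limsup_n|S_{\X_n}(z)-S_{\X'_n}(z)|\le\sqrt2\,v^{-2}\|g-g'\|_2\quad\text{almost surely.}
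\]
Take $(G,G')$ jointly Gaussian, with the joint covariances of $(X,X')$. Then \eqref{basic} gives the same bound for $|\E S_{\G_n}(z)-\E S_{\G'_n}(z)|$. Hence the set of $g$ satisfying \eqref{univ} is closed.\fin

\begin{lemma}\label{mom}
Let $\nu_n,\nu'_n$ be probability measures on $\R$. Suppose that $\int x^pd\nu_n-\int x^pd\nu'_n\to0$ for every $p$, and that $\int x^{2p}d\nu'_n\le(2p-1)!!\,K^p$ for all $n$ and $p$. Then the difference of their Stieltjes transforms tends to zero on $\mathbb C^+$.
\end{lemma}

\noindent\textbf{Proof.} Every subsequence has a further one along which all moments converge. The limiting moments satisfy Carleman's condition, so both measures converge along it to the same law.\fin

\begin{lemma}\label{low}
Let $\E X_{i,j}^2\le1$ and $\|X_{i,j}-Y_{i,j}\|_2\le\delta$ for $i,j\le n$, where the matrix $(Y_{i,j})$ has rank at most $r$. Then, for every integer $K\in[1,n]$ and an absolute constant $C$,
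\[
\E|S_{\X_n}(\ii)-\ii|\le C\big(Kr/n+\delta+K^{-1/2}\big).
\]
\end{lemma}

\noindent\textbf{Proof.} Divide $\{1,\dots,n\}$ into $K$ intervals of length at most $2n/K$. Let $A$ have entries $n^{-1/2}Y_{e(i,j)}$ outside the diagonal blocks and zero inside. Its lower triangle is a union of at most $K$ submatrices of $n^{-1/2}Y$, so $\operatorname{rank}A\le2Kr$. Also $\E\tr(\X_n-A)^2\le\delta^2+2/K$. Apply \eqref{basic}, noting that $S_0(\ii)=\ii$.\fin

\section{Appendix: proof of Proposition \ref{split}}

A vanishing sum is called \emph{minimal} if none of its nonempty proper subsums vanishes.

\medskip\noindent\textit{Step 1: Reduction to one prime ideal.} We may assume that $F$ generates $M$. By primary decomposition \cite[Chapter 3]{Ei}, $M$ embeds in a finite direct sum of finitely generated modules $Q$ of the following kind. There is a prime ideal $\pp$ of $R$, the annihilator of a nonzero element of $M$, such that some power of $\pp$ annihilates $Q$ and all elements outside $\pp$ act injectively on $Q$. Thus $Q$ embeds in its localization $Q_\pp$, which has finite length over $R_\pp$. It suffices to find a form $\lambda$ and sets $D_n$ for each $Q$. Indeed, taking unions over the modules $Q$ only merges components.

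Let $K$ be the fraction field of $R/\pp$, let $\theta^e\in K^*$ be the image of $u^e$, and let $\Lambda=\{e:\theta^e=1\}$. Since $u_s^k-1$ is injective on $M$, it does not belong to $\pp$. So $\Lambda$ meets each axis only at the origin, and it has rank at most one. Choose a surjective linear form $\lambda:\Z^2\to\Z$ with nonzero coefficients that vanishes on $\Lambda$.

\medskip\noindent\textit{Step 2: Counting in the field $K$.} Fix $k$. We claim that, uniformly in $a_1,\dots,a_k\in K^*$, the equation
\begin{equation}\label{unit}
a_1x_1+\dots+a_kx_k=0,\qquad x_1=1,\quad x_t\in\{\theta^e:e\in[-n,n]^2\},
\end{equation}
has at most $C(\log2n)^k$ minimal solutions $x$.

In characteristic zero this follows from the theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. It states that, in a subgroup of rank $r$ of $(K^*)^l$, an equation $c_1y_1+\dots+c_ly_l=1$ with $c_t\in K^*$ has at most $\exp((6l)^{3l}(r+1))$ solutions without a vanishing subsum.

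Suppose that $K$ has characteristic $\kappa>0$. Let $K_j$ be the subfield of $\kappa^j$-th powers. Put two minimal solutions in the same \emph{class of depth $j$} if their coordinatewise quotients lie in $K_j$. The classes form a tree. The group $\Gamma_j=\theta^{\Z^2}\cap K_j$ has at most two generators, and its $\kappa$-th powers lie in $\Gamma_{j+1}$. So each class has at most $\kappa^{2k}$ children.

The field $K$ is the function field of a smooth projective curve, or of the projective plane, over a finite field. For $e\in[-2n,2n]^2$, the pole divisor of $\theta^e$ has degree $O(n)$, whereas that of a nonconstant element of $K_j$ has degree at least $\kappa^j$. Hence, at some depth $J=O(\log2n)$, solutions in one class differ by constants, and each class has at most $C$ elements.

We show that at most one child of a class has the same $K$-linear span $V\subset K^k$ as the class itself. Suppose that two children of depth $j$ span $V$, and take elements $x$ and $x'$ of them. Let $(c_{st})$ be the reduced row echelon basis of $V$, with each row indexed by its pivot column $s$. The space $\operatorname{diag}(x)^{-1}V$ is spanned by vectors with coordinates in $K_j$. Its reduced echelon basis, which is $(c_{st}x_s/x_t)$, therefore has entries in $K_j$. The same holds for $x'$. Thus
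\[
\frac{x_s/x'_s}{x_t/x'_t}\in K_j\qquad\text{whenever }c_{st}\ne0 .
\]
The graph on $\{1,\dots,k\}$ formed by these pairs $(s,t)$ is connected. Otherwise the restriction of $x$ to one component would lie in $V$ and give a vanishing proper subsum in \eqref{unit}. As $x_1=x'_1=1$, all the quotients $x_t/x'_t$ lie in $K_j$, and the two children coincide.

Along a branch of the tree, the dimension of the span drops at most $k$ times. The branch is determined by the depths at which this happens and by the children chosen there. So there are at most $(1+\kappa^{2k}J)^k$ classes of depth $J$, which proves the claim.

\medskip\noindent\textit{Step 3: The case where $\Lambda=0$ or $K$ has characteristic $\kappa>0$.} In this case a subgroup $\Lambda_0$ of finite index in $\Lambda$ acts trivially on $Q_\pp$. This is clear if $\Lambda=0$. If $\kappa\in\pp$ and $u^e\in1+\pp$, then $u^{\kappa^je}\in1+\pp^{j+1}$ by induction, so we may take $\Lambda_0=\kappa^j\Lambda$ with $j$ large.

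Let $V$ be an $R_\pp$-submodule of $Q_\pp$, let $k\le q$, and let $m_1,\dots,m_k\in V$. Consider the minimal solutions of $\sum u^{e_t}m_t=0$ with $e_t\in[1,n]^2$. We claim that they give at most $C(\log2n)^C$ different families $(e_t-e_1\bmod\Lambda_0)_t$, uniformly in the $m_t$.

We use induction on the length of $V$. If $V=0$, minimality forces $k=1$. Otherwise take a surjective $R_\pp$-linear map $\psi:V\to K$. Given a minimal solution, partition the indices into blocks on which $\sum\theta^{e_t}\psi(m_t)$ is a minimal vanishing sum; indices with $\psi(m_t)=0$ form singletons. By Step 2, there are at most $C(\log2n)^k$ possibilities for the partition and for the differences modulo $\Lambda_0$ within its blocks. Fix one of them. The sum over a block $B$ is then $u^{e_B}m_B$, where $e_B$ is the first exponent in $B$ and $m_B$ is a fixed element of $\ker\psi$. The exponents $e_B$ form a minimal solution of $\sum_Bu^{e_B}m_B=0$. The induction hypothesis for $\ker\psi$ proves the claim.

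Let $D_n$ be the set of all values $\lambda(e_s-e_t)$ in minimal solutions with at most $q$ terms and with coefficients in the image of $F$. It has the required size. Every vanishing sum is a disjoint union of minimal ones, and each of these lies within one component of the graph of links.

\medskip\noindent\textit{Step 4: The case where $\Lambda$ has rank one and $K$ has characteristic zero.} Take $e^*$ with $\lambda(e^*)=1$, and put $w=\theta^{e^*}$. Then $\theta^e$ is $w^{\lambda(e)}$ times a root of unity, and $w$ is not a root of unity. So $K$ is a number field, or a field of rational functions in $w$ over a number field. In both cases $K$ has normalized absolute values $|\cdot|_v$ satisfying the product formula, and
\[
\tau:=\prod_{v:\,|w|_v<1}|w|_v<1 .
\]
For a number field, this inequality follows from Kronecker's theorem.

If $\pp^rQ=0$, the Artinian local ring $R_\pp/\pp^rR_\pp$ contains $\mathbb Q$. By Cohen's theorem \cite[Theorem 7.7]{Ei}, it contains a field that maps isomorphically onto $K$. Hence $Q_\pp$ is a finite-dimensional $K$-vector space on which the commuting operators $\theta^{-e}u^e$ are unipotent. It follows that $u^em=\theta^eP_m(e)$, where $P_m$ is a vector of polynomials over $K$.

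Consider a vanishing sum as in the proposition. Suppose that its indices split into a set $I$ on which $\lambda(e_t)\le b$ and a set $I'$ on which $\lambda(e_t)\ge b+L$, for some integers $b$ and $L>0$. Let $y$ be a coordinate of
\[
w^{-b}\sum_{t\in I}\theta^{e_t}P_{m_t}(e_t)=-w^{-b}\sum_{t\in I'}\theta^{e_t}P_{m_t}(e_t).
\]
If $|w|_v\ge1$, the left side gives $|y|_v\le B_v$. If $|w|_v<1$, the right side gives $|y|_v\le B_v|w|_v^L$. Here $B_v=Cn^C$ on a fixed finite set of places, and $B_v=1$ elsewhere. If $y\ne0$, the product formula yields $1\le Cn^C\tau^L$, so that $L\le C_0\log2n$ for some constant $C_0$.

Order the terms by the value of $\lambda(e_t)$, and cut the list at every gap larger than $C_0\log2n$. We have shown that each resulting piece sums to zero. These pieces are the components of the graph of links for $D_n=\{j\in\Z:|j|\le C_0\log2n\}$. This completes the proof.\fin

\end{document}
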